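\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\calc}{\mathcal{C}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\tog}{\operatorname{Tog}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\orb}{\mathbf{OR}}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Orbits and finite actions of piecewise-linear toggle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E18, 06A07, 20B35}
\keywords{alternating group, chain polytope, graded poset, order polytope, $P$-partition, piecewise-linear toggle, toggle group}

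\begin{abstract}
Joseph proved that the piecewise-linear toggle groups of the chain polytope and the order polytope of a finite poset are isomorphic. We determine how this group acts. For a connected graded poset other than a chain, every orbit is either finite or dense in a level set of one explicit invariant, the depth. We classify the finite orbits and find exactly which permutations of them are induced by toggles. In particular, the group acts as an alternating or symmetric group on each of its orbits of $P$-partitions of any height. In height one this is the theorem of Cameron and Fon-Der-Flaass. We also characterize, among all finite posets, those for which no level set of the depth carries a further continuous invariant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cameron and Fon-Der-Flaass~\cite{CF} attached to each element of a finite poset $P$ an involution on order ideals, now called a \textbf{toggle}. They proved that for connected $P$ the toggles generate an alternating or symmetric group (see also~\cite{CGW}), and Striker~\cite{Str} proved the same for toggles on antichains. Einstein and Propp~\cite{EP} extended the order ideal toggles to piecewise-linear involutions of Stanley's \textbf{order polytope}~\cite{Sta}, and Joseph~\cite{J} extended the antichain toggles to the \textbf{chain polytope}. The main theorem of~\cite{J} says that the two resulting groups are isomorphic. Joseph and Roby~\cite{JR} later lifted this isomorphism to the birational and noncommutative settings.

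These isomorphisms do not say what the group is. The piecewise-linear toggles permute the $P$-partitions of every height $m$, and the theorem of Cameron and Fon-Der-Flaass covers only $m=1$. Much is known for larger $m$ about particular elements such as rowmotion~\cite{H}, but we know of no earlier description of the whole group, or even of its orbits. The closest results concern other actions: Bloom and Saracino~\cite{BS} treat toggle groups on families of subsets, and Liao and Rybnikov~\cite{LR} treat Bender--Knuth involutions on standard Young tableaux.

In Section~\ref{sec:setup} we state our results. For a connected graded poset other than a chain, we classify all orbits in the polytope and determine the permutation group induced on the $P$-partitions of every height (Theorem~\ref{thm:main} and Corollary~\ref{cor:graded}). Up to signs, this group depends only on the order polynomial (Corollary~\ref{cor:dopp}). The classification does not extend to all connected posets (Example~\ref{ex:barbell}). Theorem~\ref{thm:iff} identifies exactly the posets in which one invariant, the depth, accounts for all continuous invariants.

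In Section~\ref{sec:orbits} we find the orbits, by a descent whose basic move resembles a jeu de taquin slide. In Section~\ref{sec:alt} we find the permutation groups. We begin with three elements, where a rotation provides a cycle of prime length and Jordan's theorem applies. Meiri and Puder~\cite{MP} use rotations and Jordan's theorem in a similar way for Markoff triples. We then add one element at a time using commutators, in the spirit of~\cite{CF}. Section~\ref{sec:future} lists what remains open.

\section{Toggle groups of poset polytopes}\label{sec:setup}

\subsection{Terminology and notation}

Throughout, $P$ is a finite nonempty poset and $k$ is the largest cardinality of a chain. A \textbf{$k$-chain} is a chain with $k$ elements, and $P$ is \textbf{graded} if every maximal chain is a $k$-chain. We write $u\lessdot v$ for a cover and $u\parallel v$ for incomparability. The indicator functions of $P$ and $\{v\}$ are $\one$ and $\one_v$. Maps are composed from right to left.

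For a labeling $g\in\mathbb{R}^P$, a chain $C$ has \textbf{weight} $g(C)=\sum_{v\in C}g(v)$ and \textbf{slack} $1-g(C)$. The chain polytope $\calc(P)$ consists of the labelings for which all labels and slacks are nonnegative. Let $\lambda(v)$ be the largest weight of a maximal chain through $v$, and call a maximal chain attaining it a \textbf{heaviest chain through $v$}. For comparable $u,v$, let $\lambda(u,v)$ be the largest weight of a maximal chain through both, and put
\[\gamma(u,v)=\lambda(u)-\lambda(u,v)\geq 0.\]

\begin{defn}[\cite{J}]
The toggle $\tau_v:\calc(P)\to\calc(P)$ replaces $g(v)$ by $1-\lambda(v)$ and keeps the other labels. The toggles generate the group $\tog_\calc(P)$.
\end{defn}

Thus $\tau_v$ exchanges the label of $v$ with the least slack of a maximal chain through $v$. After it is applied, the least slack of a maximal chain through both $v$ and $u$ is the old value of $g(v)+\gamma(v,u)$. We use these two facts constantly. The toggles depend only on which pairs are comparable, so we may always pass to the dual poset.

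Let $OR(P)$ be the polytope of order-reversing maps $P\to[0,1]$, and let $\tog_{OR}(P)$ be the group generated by the toggles of~\cite{EP} on it.

\begin{thm}[{\cite[Theorem 3.19]{J}}]\label{thm:joseph}
Let $(\orb(g))(v)$ be the largest weight of a chain with least element $v$. Conjugation by the homeomorphism $\orb:\calc(P)\to OR(P)$ carries $\tog_\calc(P)$ onto $\tog_{OR}(P)$.
\end{thm}

Both $\orb$ and its inverse are piecewise linear with integer coefficients. Hence the integer points of $m\calc(P)$ correspond to the \textbf{$P$-partitions of height $m$}, that is, the order-reversing maps $P\to\{0,\dots,m\}$. Everything below therefore holds for both groups, and we work with $\calc(P)$.

\subsection{Depth and denominator}

The \textbf{depth} of $g$ is the least of its labels and the slacks of its maximal chains. Toggles preserve it, as Einstein and Propp~\cite{EP} observed for the order polytope. Let $L_\delta$ be the set of points of depth $\delta$, where $0\leq\delta\leq 1/(k+1)$. Then $L_0$ is the boundary $\partial\calc(P)$. If $P$ is graded and $\delta<1/(k+1)$, the map
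\begin{equation}\label{eq:scale}
\varphi_\delta(h)=\delta\one+\kappa h,\qquad \kappa=1-(k+1)\delta,
\end{equation}
is a bijection $L_0\to L_\delta$. It commutes with every toggle, since it changes $\lambda(v)$ to $k\delta+\kappa\lambda(v)$.

The \textbf{denominator} of a rational labeling $g$ is the least $m\geq1$ for which $mg$ is integral. Toggles preserve it too. We write $\Omega_m$ for the finite set of points of $\partial\calc(P)$ with denominator $m$. In particular, $\Omega_1$ is the set of antichains.

\begin{defn}
A cover relation is \textbf{essential} if it lies on a $k$-chain. We call $P$ \textbf{tightly connected} if the essential covers form a connected graph on the vertex set $P$.
\end{defn}

Every connected graded poset is tightly connected. In a tightly connected poset each $v$ lies on a $k$-chain, and its position $\rk(v)\in\{1,\dots,k\}$ does not depend on the chain. Minimal elements have rank $1$ and maximal elements have rank $k$. A cover is essential exactly when the rank increases by one.

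\subsection{Main results}

\begin{thm}\label{thm:main}
Let $P$ be tightly connected and not a chain.
\begin{enumerate}
\item The finite orbits of $\tog_\calc(P)$ in $\partial\calc(P)$ are the sets $\Omega_1,\Omega_2,\dots$. Every other orbit in $\partial\calc(P)$ is dense in $\partial\calc(P)$.
\item Let $\pi_m$ be a permutation of $\Omega_m$ for $1\leq m\leq M$. Some element of $\tog_\calc(P)$ induces all of $\pi_1,\dots,\pi_M$ if and only if there is a subset $S\subseteq P$ with
\[\sgn(\pi_m)=\prod_{v\in S}\sgn(\tau_v|_{\Omega_m})\qquad(1\leq m\leq M).\]
In particular, every tuple of even permutations is induced.
\end{enumerate}
\end{thm}

\begin{ex}
Let $P=\{u,v,w\}$ with $v<u$ and $v<w$. The $14$ $P$-partitions of height $2$ form two orbits, with $\#\Omega_1=5$ and $\#\Omega_2=9$. On these orbits $\tau_u$ has two and three $2$-cycles, while $\tau_v$ has one and three. All pairs of signs occur, so the induced group is $\Sym_5\times\Sym_9$.
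\end{ex}

For graded posets, Eq.~\eqref{eq:scale} extends the theorem to the whole polytope.

\begin{cor}\label{cor:graded}
Let $P$ be connected, graded, and not a chain. Apart from the fixed point $\one/(k+1)$, every orbit in $\calc(P)$ is either a set $\varphi_\delta(\Omega_m)$ or dense in some $L_\delta$. Two integer points $g$ of $m\calc(P)$ lie in the same orbit if and only if they give the same values of
\[d=m\cdot\operatorname{depth}(g/m)\qquad\text{and}\qquad e=\gcd\big(m-(k+1)d,\ g(v)-d\ \ (v\in P)\big).\]
If $e\neq0$, the orbit is an equivariant copy of $\Omega_{(m-(k+1)d)/e}$, and the group acts on it as the alternating or symmetric group.
\end{cor}

In this case the action on $\bigcup_m\Omega_m$ is faithful, by density and Eq.~\eqref{eq:scale}. So Theorem~\ref{thm:main}(2) exhibits both groups of Theorem~\ref{thm:joseph} as dense subgroups of an explicit finite extension of $\prod_m\Alt_{\Omega_m}$. It also compares different posets, such as the rectangles and shifted trapezoids discussed in~\cite{H}.

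\begin{cor}\label{cor:dopp}
Let $P$ and $P'$ be connected graded posets, not chains, with the same order polynomial. For each $m$, the permutation groups induced on $P$-partitions and on $P'$-partitions of height $m$ have commutator subgroups that are isomorphic as permutation groups.
\end{cor}

The next theorem shows why tight connectivity is the relevant hypothesis.

\begin{thm}\label{thm:iff}
For a finite poset $P$ with at least two elements, the following are equivalent.
\begin{enumerate}
\item For every $\delta$, every continuous toggle-invariant function $L_\delta\to\mathbb{R}$ is constant.
\item $P$ is tightly connected and is not a chain.
\end{enumerate}
\end{thm}

\begin{ex}\label{ex:barbell}
Theorem~\ref{thm:main} fails for the connected poset with covers $a_1\lessdot a_2\lessdot a_3$, $b_1\lessdot b_2\lessdot b_3$ and $a_1\lessdot b_3$. The three labels and the slack of each $3$-chain form a quadruple with sum $1$. Suppose all eight numbers are at most $1/3$. Any two entries of a quadruple then sum to at least $1/3$, so $\{a_1,b_3\}$ is no heavier than either $3$-chain. The toggles just permute each quadruple, and the group acts through $\Sym_4\times\Sym_4$. Taking one quadruple to be $(0,\frac13,\frac13,\frac13)$ and varying the other gives irrational boundary points with finite orbits. Taking both to be $(0,\frac13,\frac13,\frac13)$ gives an orbit of size $16$ on which the action is imprimitive.
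\end{ex}

\subsection{Toggling two or three elements}

The first lemma is the familiar linearization of a tropical QRT map; compare~\cite{No}.

\begin{lemma}\label{lem:polygon}
Let $0<a,b\leq c\leq a+b$, and consider the polygon $0\leq x\leq a$, $0\leq y\leq b$, $x+y\leq c$. Let $\sigma_1$ and $\sigma_2$ reverse its horizontal and vertical segments. Parametrize its boundary by lattice length $s\in\mathbb{R}/(a+b+c)\mathbb{Z}$, counterclockwise from the origin. Then $\sigma_1\sigma_2$ is the rotation $s\mapsto s-c$.
\end{lemma}

\begin{proof}
The sides have lengths $a$, $c-a$, $a+b-c$, $c-b$, $b$. The left and right ends of the segment at height $y$ have parameters $-y$ and $a+y$, and $\sigma_1$ reverses the bottom and top sides. So $\sigma_1(s)=a-s$. Likewise $\sigma_2(s)=-b-s$, and $a+b\equiv-c$.
\end{proof}

For example, suppose $u,v$ are comparable and all other labels vanish. Then $\tau_u,\tau_v$ permute $g(u)$, $g(v)$ and $1-g(u)-g(v)$. Hence $(\tau_u\tau_v)^3$ fixes $g$, and $\tau_u\tau_v\tau_u$ sends $t\one_u$ to $t\one_v$. We call this \textbf{sliding}. In a connected poset, sliding puts all the points $t\one_v$ $(v\in P)$ in one orbit.

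A connected poset other than a chain contains a subposet $V=\{u,v,w\}$ in which $u\parallel w$ and $v$ is comparable to both. Its toggles act on the labelings supported on $V$ as they do on $\calc(V)$. Write points of $m\calc(V)$ as $(x,y,z)$, listing the labels of $u,v,w$. For $0<z<m$, the boundary points with third coordinate $z$ form a circle $K_z$. It bounds the polygon with $(a,b,c)=(m,m-z,m)$, so it has length $3m-z$ and $\tau_u\tau_v$ rotates it by $-m$. Exchanging $u$ and $w$ gives circles $K'_x$. Let $\Omega_m(V)$ be the set of integer boundary points of $m\calc(V)$ with $\gcd(x,y,z,m)=1$.

\begin{lemma}\label{lem:V}
For $m\geq2$, the set $\Omega_m(V)$ is a single orbit.
\end{lemma}

\begin{proof}
The orbits of the rotation on the integer points of $K_z$ are the residue classes modulo $d=\gcd(m,z)$. So a point of $\Omega_m(V)$ with $0<z<m$ can be moved to some $(x,0,z)$, where $\gcd(x,d)=1$. Every unit modulo $d$ lifts to a unit modulo $m$, so we can take $0<x<m$ coprime to $m$. The integer points of $K'_x$ then form a single cycle, as do those of $K_1$, and both contain $(x,0,1)$. By symmetry, a point with $0<x<m$ can be moved to $K'_1$, which also meets $K_1$. Any remaining point is $(0,y,0)$ with $0<y<m$, and $\tau_u$ moves it to a point with $0<x<m$.
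\end{proof}

\section{Orbits}\label{sec:orbits}

Until Subsection~\ref{subsec:iff}, $P$ is tightly connected and not a chain. The main step is the following.

\begin{prop}\label{prop:descent}
Let $0\leq\delta<1/(k+1)$. Every nonempty closed invariant set $Z\subseteq L_\delta$ contains a point $\delta\one+t\one_v$ with $0\leq t\leq 1/2$.
\end{prop}

\subsection{Minimal labelings}

Fix $Z$, and let $\calm$ be the compact set of points of $Z$ with the least sum of labels. No toggle lowers this sum, so every $g\in\calm$ satisfies
\begin{equation}\label{eq:min}
g(v)\leq1-\lambda(v)\qquad(v\in P).
\end{equation}
Hence its least label is $\delta$. We call a label equal to $\delta$, or an element carrying it, \textbf{blank}.

\begin{lemma}\label{lem:swap}
Let $g\in\calm$. Suppose $u$ lies on a heaviest chain through $v$, and $g(u)>g(v)$.
\begin{enumerate}
\item A maximal chain through $v$ that avoids $u$ has weight at most $\lambda(v)-g(u)+g(v)$.
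\item Exchanging the labels of $u$ and $v$ gives a point of $\calm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a=g(u)$ and $b=g(v)$. Let $\beta$ be $\lambda(v)$ minus the largest weight of a maximal chain through $v$ avoiding $u$, with $\beta=\infty$ if there is none. We apply $\tau_v\tau_u\tau_v$. After the first toggle, the maximal chains through both elements have least slack $b$. Those through $u$ avoiding $v$ have slack at least $a$, by Eq.~\eqref{eq:min}. So $\tau_u$ gives $u$ the label $b$, and the last toggle gives $v$ the label $\min(a,b+\beta)$. Minimality forces $b+\beta\geq a$, which proves both claims.
\end{proof}

\begin{lemma}\label{lem:five}
Let $g\in\calm$. Suppose $u\parallel w$, both are comparable to $v$, and one of them lies on a heaviest chain through $v$. Then the inequalities
\[g(u)-g(v)>\gamma(w,v),\qquad g(w)-g(v)>\gamma(u,v)\]
cannot both hold.
\end{lemma}

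\begin{proof}
Say $u$ lies on a heaviest chain through $v$. Write $\gamma_u=\gamma(u,v)$ and $\gamma_w=\gamma(w,v)$, and apply $\tau_u\tau_w$. The maximal chains through $v$ and $u$ now have least slack $g(u)+\gamma_u$, and similarly for $w$. The other maximal chains through $v$ have slack at least $1-\lambda(v)=1-\lambda(u)+\gamma_u\geq g(u)+\gamma_u$, computed in $g$. So $\tau_v$ raises the label of $v$ by
\[z=\min\big(g(u)+\gamma_u,\ g(w)+\gamma_w\big)-g(v).\]
Applying $\tau_u\tau_w$ again gives $u$ a label at most $g(u)+\gamma_u-z$, and $w$ a label at most $g(w)+\gamma_w-z$. In total the sum of labels changes by at most $\gamma_u+\gamma_w-z$. If both inequalities hold, this is negative.
\end{proof}

\subsection{Extremal chains}

Consider the pairs $(g,Q)$ where $g\in\calm$ and $Q$ is a maximal chain containing a blank. By compactness $g(Q)$ attains a maximum $\Lambda$, and we call the pairs attaining it \textbf{extremal}. For such a pair, write $Q=\{q_1<\dots<q_r\}$, and list its labels as $\theta_1\geq\dots\geq\theta_r=\delta$. Let $S_j$ be the sum of the $j$ smallest.

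\begin{lemma}\label{lem:extremal}
Let $(g,Q)$ be extremal.
\begin{enumerate}
\item Any rearrangement of the labels on $Q$ gives an extremal pair.
\item If a maximal chain $C$ meets $Q$, then $g(C)\leq\Lambda$ and $g(C\sm Q)\leq S_{\#(Q\sm C)}$.
\item Suppose $g(q_1)>\delta=g(q_r)$. If a heaviest chain through $w$ contains an element $q\leq w$ of $Q$, then it contains $q_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The chain $Q$ is heaviest through each of its blanks. By Lemma~\ref{lem:swap}(2), a blank can be exchanged with any label on $Q$. Repeating this gives every rearrangement.

(2) The first bound is clear if $C$ contains a blank. Otherwise, exchange the label of some $q\in C\cap Q$ with a blank in $Q\sm C$, obtaining $g'$. Lemma~\ref{lem:swap}(1), applied to $g'$ at $q$, gives $g'(C)\leq\Lambda-g(q)+\delta$. Thus $g(C)\leq\Lambda$. For the second bound, first place the smallest labels on $Q\sm C$.

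(3) Let $q_b$ be the lowest element of $Q$ on the chain, and let $D$ be the part of the chain below $q_b$. Suppose $b>1$. Applying (2) to $D\cup\{q_b,\dots,q_r\}$ gives
\[g(D)\leq S_{b-1}\leq g(q_2)+\dots+g(q_{b-1})+g(q_r)<g(q_1)+\dots+g(q_{b-1}).\]
So replacing $D$ by $q_1,\dots,q_{b-1}$ produces a heavier chain through $w$.
\end{proof}

Call an extremal pair \textbf{crowded} if $\theta_2>\delta$; this forces $r\geq3$. We will show that no crowded pair exists.

\begin{lemma}\label{lem:park}
The following cannot occur for a crowded pair $(g,Q)$. Distinct elements $v,u\in Q$ carry $\theta_1,\theta_2$; a blank $w\notin Q$ is incomparable to $u$; and $v$ lies on some heaviest chain through $w$ and on every heaviest chain through $u$.
\end{lemma}

\begin{proof}
Exchange the labels of $v$ and $w$ by Lemma~\ref{lem:swap}(2), and consider the new labeling. By Lemma~\ref{lem:swap}(1), $\gamma(w,v)=0<\theta_2-\delta$. No chain through $u$ contains $w$, so now $\lambda(u)<\Lambda$ and $\lambda(u,v)=\Lambda-\theta_1+\delta$. Hence $\gamma(u,v)<\theta_1-\delta$. Finally, $Q$ is still heaviest among the chains through $v$ that avoid $w$, so $u$ or $w$ lies on a heaviest chain through $v$. This contradicts Lemma~\ref{lem:five}.
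\end{proof}

\begin{defn}
An \textbf{upper ear} of $Q$ is a nonempty set $E=\{w_1,\dots,w_\ell\}$, disjoint from $Q$, such that
\begin{itemize}
\item $q_i\lessdot w_1\lessdot\dots\lessdot w_\ell$ are essential covers, for some $i$ with $\rk(q_i)=i$, and
\item $w_\ell$ is maximal in $P$ or is essentially covered by an element of $Q$.
\end{itemize}
It is \textbf{proper} if none of its elements lies above $q_{r-1}$. \textbf{Lower ears} are defined dually.
\end{defn}

Any essential cover $q_i\lessdot w_1$ with $\rk(q_i)=i$ and $w_1\notin Q$ extends to an upper ear.

\begin{lemma}\label{lem:proper}
If $(g,Q)$ is crowded, then $Q$ has no proper ear.
\end{lemma}

\begin{proof}
By duality, let $E$ be a proper upper ear, as in the definition. Among the points of $\calm$ with the same multiset of labels on $Q$, choose $g$ to maximize first $g(E)$ and then $\sum_{x\in E}\rk(x)g(x)$. Rearranging the labels on $Q$ preserves this choice. Let $w\in E$ have the least label in $E$.

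Suppose $z<w$ lies outside $Q$ and on a heaviest chain through $w$. Then $g(z)\leq g(w)$, since otherwise the exchange in Lemma~\ref{lem:swap}(2) would improve $g$. So if a heaviest chain through $w$ avoids $Q$ below $w$, its part below $w$ weighs at most $(\rk(w)-1)g(w)$. On the other hand, $q_1,\dots,q_i$ and the elements of $E$ below $w$ form a chain with $\rk(w)-1$ elements. Together with Lemma~\ref{lem:extremal}(3), this proves the following.
\begin{itemize}
\item[$(*)$] If $g(q_1)>\delta=g(q_r)$ and $g(q_1)+\dots+g(q_i)>i\,g(w)$, then every heaviest chain through $w$ contains $q_1$.
\end{itemize}
Let $u=q_j$ be the lowest element of $Q$ that is not below $w$. Then $u\parallel w$ because $Q$ is maximal, and $2\leq j<r$ because $E$ is proper.

\textbf{Case 1: $g(w)=\delta$.} Put $\theta_1$ on $q_1$, $\theta_2$ on $u$, and a blank on $q_r$. By $(*)$ and Lemma~\ref{lem:extremal}(3), every heaviest chain through $w$ or $u$ contains $q_1$. This contradicts Lemma~\ref{lem:park}.

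\textbf{Case 2: $g(w)>\delta$.} Substituting $E$ into $Q$ gives a maximal chain that omits $\ell'$ elements of $Q$. These have ranks in $\{i+1,\dots,i+\ell\}$, so $1\leq\ell'\leq\ell$. Lemma~\ref{lem:extremal}(2) gives
\[g(w)\leq\frac{S_{\ell'}}{\ell}\leq\frac{S_{\ell'}}{\ell'}\leq\frac{\Lambda}{r}<\frac{\theta_1+\dots+\theta_i}{i}.\]
So $(*)$ applies when $g(q_a)=\theta_a$ for all $a$. From this arrangement, change the labels of $q_1,q_j,q_r$ to $\delta,\theta_1,\theta_j$. Below $w$, only the label of $q_1$ changes. The largest weight of a chain below $w$ strictly decreases, while the largest weight of one containing $q_1$ decreases by exactly $\theta_1-\delta$. Hence now
\[\gamma(w,q_1)<\theta_1-\delta=g(u)-g(q_1),\qquad\gamma(u,q_1)=0<g(w)-g(q_1).\]
Since $Q$ is heaviest through $q_1$, this contradicts Lemma~\ref{lem:five}.
\end{proof}

\begin{lemma}\label{lem:crowded}
No extremal pair is crowded.
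\end{lemma}

\begin{proof}
Choose a crowded pair with $r$ as large as possible. Call $y\notin Q$ a \textbf{top twin} if $y>q_{r-1}$, and define bottom twins dually. Given a top twin $y$, put a blank on $q_r$, and let $Q'$ be a maximal chain containing $q_1,\dots,q_{r-1},y$. Its weight is at least $\Lambda$, and at most $\Lambda$ by Lemma~\ref{lem:extremal}(2). So $y$ is blank and $Q'$ is crowded. By the choice of $r$, we have $Q'=\{q_1,\dots,q_{r-1},y\}$. Thus every top twin is blank, is maximal in $P$, and may replace $q_r$.

By Lemma~\ref{lem:proper}, an upper ear contains a top twin, which must be its last element $w_\ell$. If $\ell\geq2$, then $w_1,\dots,w_{\ell-1}$ is a proper ear of the chain obtained by replacing $q_r$ with $w_\ell$. So every upper ear is a single top twin. Such a twin has rank $k$, so the existence of an upper ear forces $i=k-1$ and $r=k$. If $r<k$, let $q_i\lessdot q_{i+1}$ be the lowest inessential cover in $Q$. Any essential upper cover of $q_i$ then begins an upper ear. We conclude that $r=k$.

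Every essential cover between $Q$ and its complement now begins an upper or lower ear, and so leads to a twin. The same holds after the ends of $Q$ are replaced by twins. By tight connectivity, $P$ consists of $Q$ and its twins. In particular, every maximal chain contains $q_2$. As $P$ is not a chain, there is a twin $w$, say a top twin. Putting $\theta_1$ on $v=q_2$ and $\theta_2$ on $u=q_k$ contradicts Lemma~\ref{lem:park}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
Take an extremal pair $(g,Q)$. By Lemma~\ref{lem:crowded}, $\Lambda=\theta_1+(r-1)\delta$. Let $C$ be any $k$-chain meeting $Q$, and move $\theta_1$ to a common element. Then $\Lambda\geq g(C)\geq\theta_1+(k-1)\delta\geq\Lambda$. So all other labels on $C$ are blank, and $C$ is extremal. We repeat this with $C$ in place of $Q$. Only the label $\theta_1$ and blanks ever move, and by tight connectivity we can reach every element. Hence $g=\delta\one+t\one_v$, and Eq.~\eqref{eq:min} gives $t\leq1/2$.
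\end{proof}

\subsection{Finite and dense orbits}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Proposition~\ref{prop:descent}, a finite orbit in $\partial\calc(P)$ contains some $t\one_v$ with $t\leq1/2$. By sliding, it contains the point $(0,0,t)$ of $\calc(V)$. If $t$ were irrational, the rotation of the circle $K_t$, which has rotation number $-1/(3-t)$, would give an infinite orbit. So $t$ is rational, with denominator $m$ say. If $m=1$ then $t=0$, and otherwise Lemma~\ref{lem:V} shows that all such $t$ give the same orbit. Since $\Omega_m$ is finite and invariant, the finite orbits are exactly the sets $\Omega_m$.

Now let $Z\subseteq\partial\calc(P)$ be infinite, closed and invariant. We will show that $Z$ contains a segment $\{s\one_u:1/2\leq s\leq1\}$. It then contains $\Omega_m$ for every prime $m$. These sets consist of all the boundary points in $\frac1m\mathbb{Z}^P$ other than the vertices, so their union is dense and $Z=\partial\calc(P)$.

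Apply Proposition~\ref{prop:descent} to the set of accumulation points of $Z$. We obtain distinct points $g_n\in Z$ converging to some $t\one_v$ with $t\leq1/2$. We may assume that each $g_n$ has at least two nonzero labels. Indeed, otherwise $Z$ contains points $(0,0,t_n)$ of $\calc(V)$ with distinct $t_n\to t$. The rotations of the circles $K_{t_n}$ have orders tending to infinity, so $Z$ contains points $(s_n,0,t_n)$ with $0<s_n\to0$, and we use these instead.

Fix a large $n$ and put $g=g_n$. Mark an element with the largest label $B$, and let $\eta$ be the sum of the other labels. Thus $\eta\to0$ and $B\leq1/2+o(1)$. Some label is zero, since $g$ is a boundary point with positive slacks.

\textbf{Step 1: moving the mark.} Let $u$ be marked, let $v$ be comparable to $u$, and assume $B\leq1-2\eta$. We apply $\tau_u\tau_v\tau_u$. After the first toggle, the maximal chains through both elements have least slack $B+\gamma(u,v)\leq B+\eta$. The other maximal chains through $v$ have slack at least $1-\eta$. So $v$ receives the label $B+\gamma(u,v)$, and then $u$ receives $g(v)$. We regard this as exchanging the mark with a neighbor. The marked label grows by at most $\eta$, by an amount depending only on the unmarked labels.

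\textbf{Step 2: reaching a good position.} We claim that boundedly many such moves lead to elements $u\parallel w$, both comparable to some $v$, with $u$ marked, $g(v)=0$ and $g(w)>0$. In this step, ``positive'' refers only to unmarked elements.

If no zero is comparable to a positive element, then by connectivity the mark is comparable to one of each. Exchange it with the zero. Otherwise, fix a comparable pair consisting of a zero and a positive element. Move the mark along a shortest path until it is first comparable to one of them. If it is comparable only to the zero, we are done. If it is comparable only to the positive element, exchange it with that element and then with the zero.

If it is comparable to both, take a maximal chain $Q$ containing all three. Moves within $Q$ give every arrangement of its labels. Choose $z\notin Q$ comparable to some $q\in Q$, and choose $q'\in Q$ incomparable to $z$. If $z$ is positive, put a zero on $q$ and the mark on $q'$. If $z$ is zero, put the mark on $q$ and a positive label on $q'$, and move the mark to $z$.

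\textbf{Step 3: raising the marked label in small steps.} If $\gamma(u,v)>0$, moving the mark to $v$ and back raises $B$ by a fixed amount in $(0,2\eta]$ and restores the other labels.

If $\gamma(u,v)=0$, put $M=\lambda(u)-B\leq\eta$ and $d=g(w)+\gamma(w,v)\in(0,\eta]$. Neither depends on $B$. Let $\rho=\tau_w\tau_v\tau_w$, and suppose the label of $u$ lies in $[0,1-M-d]$. After $\tau_w$, the maximal chains through $v$ have least slack $d$, attained on one containing $w$. So the involution $\rho$ exchanges the labels $(0,g(w))$ on $(v,w)$ with $(d,0)$. In these two states $\tau_u$ acts by $B\mapsto1-M-B$ and $B\mapsto1-M-d-B$, respectively. Therefore $(\tau_u\rho)^2$ raises $B$ by $d$ and restores the other labels.

In either case we can iterate until $B\geq1-O(\eta)$. Letting $n\to\infty$ along a subsequence on which $u$ is constant gives the segment.
\end{proof}

\subsection{Continuous invariants}\label{subsec:iff}

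\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Assume (2). The set $L_{1/(k+1)}$ is a point, so let $\delta<1/(k+1)$ and define $\varphi_\delta$ by Eq.~\eqref{eq:scale}. Since $P$ is not a chain, some $v$ has two essential upper covers or two essential lower covers $u,w$. Put $V=\{u,v,w\}$. On labelings supported on $V$, or on a single essential cover, $\varphi_\delta$ commutes with the toggles of those elements, because each chain involved extends to a $k$-chain. By sliding and Lemma~\ref{lem:V}, for each prime $m$ the points $\varphi_\delta(\frac jm\one_x)$ with $0<j<m$ and $x\in P$ lie in one orbit. A continuous invariant is therefore constant on the points $\varphi_\delta(t\one_x)$, $0\leq t\leq1$. By Proposition~\ref{prop:descent}, every orbit closure in $L_\delta$ contains one of these points. This proves (1).

If (2) fails, we construct a nonconstant invariant.

\textbf{Case 1: $P$ is a chain.} The toggles permute the $k$ labels and the slack. The largest of these numbers is not constant on $L_0$.

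\textbf{Case 2: the set $R$ of elements on no $k$-chain is nonempty.} Take $\delta=1/(k+1)$. On $L_\delta$, the toggles outside $R$ act trivially. So the least of the labels on $R$ and the slacks of the maximal chains meeting $R$ is invariant. For small $\varepsilon\geq0$, it equals $\delta+\varepsilon$ at the point $\delta\one+\varepsilon\sum_{x\in R}\one_x$ of $L_\delta$.

\textbf{Case 3: every element lies on a $k$-chain, but the essential covers are disconnected.} Take $\delta<1/(k+1)$ with $(k-1)(\delta+\kappa)<k\delta$. On $L_\delta$ all labels lie in $[\delta,\delta+\kappa]$, so every heaviest chain is a $k$-chain. Let $R$ be a component of the graph of essential covers. The least of the labels on $R$ and the slacks of the $k$-chains in $R$ is invariant. It equals $\delta$ at $\delta\one$, and it equals $1/(k+1)$ when the labels on $R$ are raised to $1/(k+1)$.
\end{proof}

\section{Alternating groups}\label{sec:alt}

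We use Jordan's theorem~\cite[Theorem 3.3E]{DM}: a primitive group of degree $n$ containing a cycle of prime length $p\leq n-3$ contains $\Alt_n$. A transitive group containing a cycle of prime length $p>n/2$ is primitive. We also use Nagura's theorem~\cite{Na}: for $x\geq25$ there is a prime between $x$ and $6x/5$.

Recall that a permutation group generated by $3$-cycles is the product of the alternating groups on its orbits. We need one more standard fact.

\begin{lemma}\label{lem:normal}
Let a group $F$ act on a finite set $\Omega$, with $\#\Omega\geq5$ and image containing $\Alt_\Omega$. If finitely many normal subgroups of $F$ each act nontrivially, then the image of their intersection contains $\Alt_\Omega$.
\end{lemma}

\begin{proof}
Each image contains $\Alt_\Omega$, this group is perfect, and $[N,N']\subseteq N\cap N'$ for normal subgroups $N,N'$.
\end{proof}

Fix $m\geq2$. For $S\subseteq P$, let $F_S$ be the free product of groups of order two generated by symbols $\tau_v$, $v\in S$. It acts on the integer points of every dilate of $\calc(P)$.

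\subsection{The three-element poset}

Put $\Omega=\Omega_m(V)$ and $N=\#\Omega$. The boundary of $m\calc(V)$ has $(m+1)^2+m^2+(m-1)^2=3m^2+2$ integer points. By M\"obius inversion,
\[N=3m^2\prod_{p\mid m}(1-p^{-2})\geq9.\]

\begin{lemma}\label{lem:altV}
The image of $F_V$ in $\Sym_\Omega$ contains $\Alt_\Omega$.
\end{lemma}

\begin{proof}
There is a prime $p$ with $2m<p<3m$, by Nagura's theorem for $m\geq13$ and by inspection otherwise. Put $j=3m-p$, which is coprime to $m$. Then $\tau_u\tau_v$ is a $p$-cycle on the integer points of $K_j$. Its other cycles in $\Omega$ have lengths dividing $2$, $3$, or $3m-z$ for some $z\neq j$ with $0<z<m$. All of these are coprime to $p$. So a power of $\tau_u\tau_v$ is a single $p$-cycle, supported on $K_j$. Likewise there is a $p$-cycle supported on $K'_j$.

The two circles meet in exactly two points, $(j,0,j)$ and $(j,m-j,j)$. By Jordan's theorem, these cycles generate the alternating group on their $2p-2$ points. The $3$-cycles in the image of $F_V$ generate a normal subgroup, and one of its orbits contains the integer points of both circles. This orbit is preserved by $\tau_u$ and $\tau_v$, which preserve $K_j$, and by $\tau_w$, which preserves $K'_j$. By Lemma~\ref{lem:V} it is all of $\Omega$.
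\end{proof}

When the labels outside $V$ are fixed, the labels on $V$ range over a polytope
\[\Pi:\qquad 0\leq x\leq a,\quad0\leq y\leq b,\quad0\leq z\leq a',\quad x+y\leq c,\quad y+z\leq c'.\]
We consider all such polytopes with nonnegative integer parameters satisfying $a,b\leq c\leq m$ and $a',b\leq c'\leq m$. The group $F_V$ acts on the integer points of each by reversing coordinate segments. We call $\Pi$ \textbf{full} if all five parameters equal $m$, so that $\Pi=m\calc(V)$.

\begin{lemma}\label{lem:isolate}
Every even permutation of $\Omega$ is induced by an element of $F_V$ that fixes all other integer points of the full polytope and all integer points of the other polytopes $\Pi$.
\end{lemma}

\begin{proof}
Let $O$ be an orbit in some $\Pi$, other than $\Omega$ in the full polytope. By Lemma~\ref{lem:normal}, it suffices to show that the kernel of the action on $O$ acts nontrivially on $\Omega$. Suppose not. Then the group $G$ induced on $O$ maps onto the group induced on $\Omega$, so $n=\#O\geq N$.

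\textbf{Step 1: $n\leq3m^2+2$.} The least slack $d$ in the eight inequalities defining $\Pi$ is constant on $O$. Subtract $d$ from each coordinate. This moves $O$ into a polytope of the same form with parameters at most $m$, in which each point of $O$ makes some inequality tight. Its slice $y=h$ is a rectangle with sides at most $m-h$. The bottom slice has at most $(m+1)^2$ points. An intermediate slice contributes only its boundary, which has at most $4(m-h)$ points. The top slice $y=H$ has at most $(m-H+1)^2\leq1+\sum_{h=H}^{m-1}4(m-h)$ points. The total is at most $3m^2+2$.

\textbf{Step 2: $O$ and $\Omega$ are isomorphic $F_V$-sets.} There is a prime $q$ with $n/2<q\leq N-2$. For $m=2$, the full polytope has $14$ integer points and is not a single orbit, so $n\leq13$ and we take $q=7$. For $m=3$ take $q=17$. For $m\geq4$, Nagura's theorem gives a prime $q$ with $(3m^2+2)/2<q\leq1.8m^2+1.2$. This is at most $N-2$, since $N\geq2m^2$ for $m<30$ and $N>18m^2/\pi^2$ always.

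The order of $G$ is divisible by $q$, so $G$ contains a $q$-cycle and is primitive. If $n>N$, Jordan's theorem gives $G\supseteq\Alt_n$, and then $G$ has no quotient $\Alt_N$ or $\Sym_N$. So $n=N$, and $G$ is an alternating or symmetric group mapping isomorphically onto the group induced on $\Omega$. As $N\neq6$, this isomorphism comes from an equivariant bijection $O\to\Omega$.

\textbf{Step 3: they are not isomorphic.} Call a cycle of length $3m-1$ \textbf{long}. In $\Omega$, the map $\tau_u\tau_v$ has exactly one long cycle, namely $K_1$. Moreover, $\tau_w$ sends each point of $K_1$ to a point whose $\tau_u\tau_v$-cycle has length at least $3$. Indeed, the new third coordinate is $z=m-1-y$, and the length is $(3m-z)/\gcd(m,z)>2$ if $z>0$ and is $3$ if $z=0$. The same holds with $u$ and $w$ exchanged. So $O$ has these properties too.

A slice of $\Pi$ with $z$ fixed is a segment, a point, or a polygon as in Lemma~\ref{lem:polygon} with parameters $a$, $b_z=\min(b,c'-z)$ and $\min(c,a+b_z)$. An interior point of a polygon lies, after subtracting its least slack from both coordinates, on the boundary of a possibly degenerate polygon of perimeter at most $3m-7$. Hence a long cycle of $\tau_u\tau_v$ is the boundary of a slice of perimeter $3m-1$. This forces $c=m$ and $\{a,b_z\}=\{m-1,m\}$. By symmetry, $c'=m$ and $a'\geq m-1$.

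If $a=m-1$, then $b_z=m$ and $z=0$, so the long cycle contains the origin. Its image $(0,0,a')$ under $\tau_w$ lies in a slice that is a rectangle or a segment. There $(\tau_u\tau_v)^2$ acts trivially, a contradiction. So $a=m$, and by symmetry $a'=m$.

If $b=m-1$, the boundaries of the slices $z=0$ and $z=1$ are both long cycles. Both meet the long cycle of $\tau_w\tau_v$ in $O$, so both lie in $O$, again a contradiction. Thus $\Pi$ is full and $O$ contains $K_1$, which means that $O=\Omega$.
\end{proof}

\subsection{Adding one element at a time}

Let $X_j(S)$ be the set of integer points of $j\calc(S)$, and let $Y$ be the disjoint union of $X_1(P),\dots,X_m(P)$. For a connected subposet $S\supseteq V$, let $O_S$ be the $F_S$-orbit in $X_m(S)$ containing $\Omega_m(V)$. It has at least nine points, and by sliding it contains $\one_z$ for every $z\in S$.

\begin{prop}\label{prop:alt}
Let $P$ be any connected poset that is not a chain. Every even permutation of $O_P$ is induced by an element of $F_P$ that fixes the rest of $Y$.
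\end{prop}

\begin{proof}
An \textbf{$S$-fiber} is the set of points of one $X_j(P)$, $j\leq m$, with prescribed labels outside $S$. Call it \textbf{clear} if $j=m$ and every element outside $S$ that is comparable to an element of $S$ has label zero. Each fiber is $F_S$-invariant, and each clear fiber is an equivariant copy of $X_m(S)$. We prove the following by induction on connected $S\supseteq V$.
\begin{quote}
For each $\pi\in\Alt_{O_S}$, some $h_\pi\in F_S$ acts as $\pi$ on the copy of $O_S$ in every clear $S$-fiber and fixes all other points of $Y$.
\end{quote}
The case $S=P$ is the proposition.

A nonempty $V$-fiber is the set of integer points of a polytope $\Pi$. Here $j-a$ is the largest weight of a chain outside $V$ whose elements are all comparable to $u$, and the other parameters are similar, with $c$ referring to $u,v$ and $c'$ to $v,w$. The polytope is full exactly when the fiber is clear. So Lemma~\ref{lem:isolate} is the base case.

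Now let $T=S\cup\{y\}$, where $y\notin S$ is comparable to some $v\in S$. Let $H$ be the normal closure in $F_T$ of the elements $h_\pi$, where $\pi$ ranges over $3$-cycles. Put $\rho=\tau_y\tau_v$.

\textbf{Step 1: the clear $T$-fibers.} On these, $H$ fixes every point outside $O_T$ and acts on $O_T$ as a group generated by $3$-cycles. Let $B$ be its orbit containing $O_S$. Since $F_T$ permutes the orbits of $H$, any element sending a point of $B$ into $B$ stabilizes $B$. In particular, $F_S$ does, and so does $\rho^3$, which fixes $\one_v$.

Choose $z\in S\sm\{v\}$ comparable to $v$. In $\tau_y(\one_z)$, the element $v$ has label zero and lies on a chain of weight $m$. So $\tau_y\tau_v\tau_y$ fixes $\one_z$, and $\rho^2$ also stabilizes $B$. Hence $\rho$ and $\tau_y$ stabilize $B$. Thus $B=O_T$, and $H$ induces $\Alt_{O_T}$.

\textbf{Step 2: the other $T$-fibers.} The group $H$ acts trivially on a $T$-fiber containing no clear $S$-fiber. Let $\Phi$ be a $T$-fiber that is not clear but contains a clear $S$-fiber, necessarily the one where $y$ has label zero. Let $o$ be the largest weight of a chain outside $T$ whose elements are all comparable to $y$. Then $1\leq o\leq m$. We find an element of $F_T$ that is trivial on $\Phi$ and nontrivial on $O_T$. If $o=m$, then $\tau_y$ is such an element.

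Suppose $o<m$. Write $\sigma_0$ and $\sigma_\Phi$ for the actions of $\rho^3$ on a clear fiber and on $\Phi$, and put $a=\one_v$. Then $\sigma_0a=a$. In $\Phi$, with the labels on $S\sm\{v\}$ equal to zero, the labels of $v,y$ range over the polygon with parameters $(m,m-o,m)$. By Lemma~\ref{lem:polygon}, $\sigma_\Phi$ rotates its boundary, of length $3m-o$, by $\pm o$. So $\sigma_\Phi a\neq a$.

Choose distinct $b',c'\in O_S\sm\{a\}$ that $\sigma_\Phi$ does not send to $a$. Since $\#O_S\geq9$, we can then choose distinct $b,c\in O_S$ outside
\[\{a,\ \sigma_0b',\ \sigma_0c',\ \sigma_\Phi a,\ \sigma_\Phi b',\ \sigma_\Phi c'\}.\]
Consider $h_{(a\,b\,c)}$ and $\rho^3h_{(a\,b'\,c')}\rho^{-3}$. On $\Phi$ they are disjoint $3$-cycles. On a clear fiber they are $3$-cycles whose supports share only $a$. Their commutator is therefore trivial on $\Phi$ and a $3$-cycle on $O_T$.

Finally, intersect $H$ with the kernels of the actions on the finitely many fibers $\Phi$. By Lemma~\ref{lem:normal}, the intersection still induces $\Alt_{O_T}$. This completes the induction.
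\end{proof}

\subsection{Proofs of the remaining statements}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The condition is necessary because signs are multiplicative. For sufficiency, multiply by the toggles in $S$ to make every $\pi_m$ even. We show by induction on $M$ that each tuple of even permutations is induced by an element of the commutator subgroup. For $M=1$, we have $\#\Omega_1\geq5$, and the group induced on antichains contains $\Alt_{\Omega_1}$ by~\cite[\S3.3]{Str}; this also follows from~\cite[Theorem 4]{CF} and Theorem~\ref{thm:joseph}.

Let $M\geq2$. By part (1), the orbit $O_P$ for $m=M$ is $M\Omega_M$. So Proposition~\ref{prop:alt} gives elements inducing any even permutation of $\Omega_M$ and fixing $\Omega_1,\dots,\Omega_{M-1}$ pointwise. Since $\Alt_{\Omega_M}$ is perfect, they can be taken in the commutator subgroup. An element of that subgroup inducing $\pi_1,\dots,\pi_{M-1}$ is even on $\Omega_M$, so we can correct it by one of these.
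\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graded}]
Combine Theorem~\ref{thm:main} with Eq.~\eqref{eq:scale}. If $e\neq0$, the integer point $g$ corresponds to the boundary point $(g-d\one)/(m-(k+1)d)$, whose denominator is $(m-(k+1)d)/e$. If $e=0$, then $g/m$ is the fixed point.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dopp}]
The order polynomial determines $E(j)=\#X_j(P)$. By Ehrhart reciprocity it also determines $k$, since $k+1$ is the first dilate with an interior integer point. Setting $E(j)=0$ for $j<0$, we have
\[\sum_{d\mid j}\#\Omega_d=E(j)-E(j-k-1)\qquad(j\geq1),\]
so it determines every $\#\Omega_j$. By Corollary~\ref{cor:graded}, the number of copies of $\Omega_j$ in height $m$, and the presence of a fixed point, depend only on $m$, $k$ and $j$. By Theorem~\ref{thm:main}(2), the commutator subgroup is the product of the groups $\Alt_{\Omega_j}$ that occur, each acting diagonally on its copies.
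\end{proof}

\section{Future directions}\label{sec:future}

Our classification of orbits is complete for connected graded posets. For a chain the toggles simply permute the labels and the slack, and for a disjoint union the group is the direct product over the components. For ungraded posets the picture is incomplete. In the tightly connected case we have classified the orbits on the boundary, but on the interior level sets we have only Proposition~\ref{prop:descent} and Theorem~\ref{thm:iff}. For other connected posets, Proposition~\ref{prop:alt} still gives large alternating groups, and Example~\ref{ex:barbell} shows that small orbits can coexist with them.

Theorem~\ref{thm:main}(2) expresses the finite actions through the signs of the individual toggles. It would be interesting to find the relations among these signs as $m$ varies. We have not found a presentation of $\tog_\calc(P)$. Finally, although the whole group has dense orbits for every zigzag poset with at least three elements, our methods do not decide the question raised in~\cite{J} of whether rowmotion alone has infinite orbits on all zigzags with at least six elements.

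\end{document}
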